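# A short proof that $(G/P)_{\ge 0}$ is a CW complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rietsch and Williams proved that the totally nonnegative part of a partial flag variety is a CW complex. Their proof uses toric varieties, positivity of the canonical basis, braid moves and folding. We replace all four by one elementary lemma: a bounded smooth semialgebraic map on an open ball extends continuously to the closed ball after a reparametrization. The resulting proof is the same for every $G$ and $P$.

## 1. Introduction

### The theorem

Let $G$ be a simply connected semisimple group split over $\mathbb R$, with a pinning $(T,B^\pm,x_i,y_i)_{i\in I}$. We identify varieties with their real points, in the real topology. Let $W$ be the Weyl group, with simple reflections $s_i$ represented by $\dot s_i=x_i(-1)y_i(1)x_i(-1)$. Fix $J\subseteq I$. Let $P\supseteq B^+$ be the corresponding parabolic subgroup, $W^J$ the set of minimal representatives of $W/W_J$, and $\pi:G/B^+\to G/P$ the projection.

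Following Lusztig [L94, L98], let $(G/B^+)_{\ge0}$ be the closure of the set of all points $y_{i_1}(t_1)\cdots y_{i_k}(t_k)B^+$ with $t_1,\dots,t_k>0$. Our object is the compact space
$$X=(G/P)_{\ge0}=\pi\big((G/B^+)_{\ge0}\big).$$
For $v\le w$ in $W$ put
$$R_{v,w}=(B^-vB^+\cap B^+wB^+)/B^+,\qquad R^{>0}_{v,w}=R_{v,w}\cap (G/B^+)_{\ge0}.$$

The following two facts describe the cells of $X$. They are also the starting point of [RW08], and they are all that we use from the theory of total positivity.

**(A)** (Lusztig and Rietsch [L98, R99]; see [R06, §§5–6].) The sets $\pi(R_{v,w})$ with $w\in W^J$ and $v\le w$ partition $G/P$. For each such pair, $\pi$ maps $R^{>0}_{v,w}$ homeomorphically onto
$$C_{v,w}:=X\cap\pi(R_{v,w}).$$
(The cell indexed by the triple $(x,u,w)$ in [R06, RW08] is $C_{xu^{-1},w}$.)

**(B)** (Marsh and Rietsch [MR, Theorem 11.3].) Let $v\le w$, let $d=\ell(w)-\ell(v)$, and let $s_{i_1}\cdots s_{i_m}$ be a reduced expression for $w$. There is a homeomorphism
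$$\mathbb R_{>0}^d\to R_{v,w}^{>0},\qquad t\mapsto g(t)B^+,$$
where $g(t)$ is obtained from $\dot s_{i_1}\cdots\dot s_{i_m}$ by replacing $d$ suitable factors $\dot s_i$ by factors $y_i(t_k)$, one for each $k=1,\dots,d$.

Write $D$ for the closed unit ball in $\mathbb R^d$ and $D^\circ$ for its interior. A *characteristic map* for a $d$-cell $C$ is a continuous map $D\to X$ that maps $D^\circ$ homeomorphically onto $C$ and maps $\partial D$ into the union of the cells of dimension less than $d$. A Hausdorff space partitioned into finitely many cells is a CW complex exactly when every cell has a characteristic map. Closure-finiteness and the weak topology are then automatic [H, Proposition A.2].

**Theorem** (Rietsch and Williams [RW08]). *For every $G$ and $P$, the cells $C_{v,w}$ make $(G/P)_{\ge0}$ a CW complex.*

The difficulty is that the parametrizations (B) need not extend to the cube $[0,\infty]^d$. For example, in $SL_3$ the first column of $y_1(a)y_2(b)y_1(c)$ spans the line $[1:a+c:bc]$, which has no limit as $(a,b,c)\to(0,\infty,0)$.

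### Previous proofs

Postnikov, Speyer and Williams [PSW] proved the theorem for Grassmannians. They extended each parametrization to the nonnegative part of a toric variety, which the moment map identifies with a polytope. This requires homogeneous coordinates that are polynomials with nonnegative coefficients.

Rietsch and Williams [RW08] obtained such coordinates in general. They first treat special reduced words in simply laced type, using the positivity of Lusztig's canonical basis. They then pass to all reduced words by subtraction-free braid moves, and to all types by folding.

Galashin, Karp and Lam [GKL] later proved the stronger result that the CW complex is regular. Bao and He [BH] gave another proof of this and extended it to Kac–Moody groups. Both proofs are much longer than [RW08], and use Kac–Moody flag varieties, shellability and the generalized Poincaré conjecture. The simplest previous proof of the theorem that I know is therefore the one in [RW08].

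### What is new

We show that the signs of the coefficients are irrelevant. Characteristic maps exist because the cells are bounded and have smooth semialgebraic parametrizations.

**Extension Lemma.** *Let $d\ge1$, and let $f:D^\circ\to\mathbb R^N$ be bounded, smooth and semialgebraic. Then there is a homeomorphism $h:D^\circ\to D^\circ$ such that $f\circ h$ extends continuously to $D$.*

Besides the flow of a smooth vector field, the proof uses two textbook facts.

* **Tarski–Seidenberg.** A set defined from semialgebraic sets by a first-order formula is semialgebraic. In particular, derivatives of differentiable semialgebraic maps are semialgebraic.
* **Monotonicity** (see [DM, 4.1]). A semialgebraic function $(0,1)\to\mathbb R$ is $C^1$ and weakly monotone on some interval $[a,1)$.

The length estimate in the proof is a known idea. Łojasiewicz [Ł] and Kurdyka [K] used gradient trajectories of finite length to construct retractions. Bounding all trajectories by one extremal curve is the "talweg" argument of D'Acunto and Kurdyka [DK]; see also [K, BDLM]. Such flows also give mapping cylinder neighborhoods [CG].

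Here we apply that idea to the *radius function of the parametrizing ball*, in the metric pulled back by $f$. The level sets are then round spheres from the outset, so there is no link or polytope whose topology has to be identified. To my knowledge, this route to the theorem is new.

## 2. Proof of the Extension Lemma

Replacing $f$ by $x\mapsto(x,f(x))$, we may assume that the differential $df_x$ is injective for every $x$.

**Step 1. Move outward so that $f$ changes as slowly as possible.** For $x\in D^\circ\setminus\{0\}$, the velocities at $x$ that increase the radius at unit rate form the affine hyperplane
$$H_x=\{\zeta\in\mathbb R^d:\langle x,\zeta\rangle=|x|\}.$$
Let $\xi(x)$ be the point of $H_x$ that minimizes $|df_x(\zeta)|$, and let $\sigma(x)=|df_x(\xi(x))|$ be the minimum. In terms of the positive definite matrix $A=(df_x)^{\mathsf T}df_x$,
$$\xi(x)=\frac{|x|\,A^{-1}x}{\langle x,A^{-1}x\rangle}.$$
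Indeed, this vector lies in $H_x$ and is $A$-orthogonal to $x^\perp$. Hence $\xi$ and $\sigma$ are smooth and semialgebraic on $D^\circ\setminus\{0\}$.

**Step 2. One curve bounds all the speeds.** For $0<r<1$, the points where $\sigma$ attains its maximum on the sphere $|x|=r$ form a nonempty compact set. Let $\gamma(r)$ be its lexicographically least point. By Tarski–Seidenberg, $\gamma$ is semialgebraic.

By monotonicity, there is $a\in(0,1)$ such that on $[a,1)$ the curve $\gamma$ is $C^1$ and every coordinate of $f\circ\gamma$ is monotone. These coordinates are also bounded, so
$$\int_a^1|(f\circ\gamma)'(r)|\,dr<\infty. \tag{1}$$

Differentiating $|\gamma(r)|=r$ gives $\gamma'(r)\in H_{\gamma(r)}$. Therefore, whenever $|x|=r\in[a,1)$,
$$\sigma(x)\ \le\ \sigma(\gamma(r))\ \le\ |(f\circ\gamma)'(r)|. \tag{2}$$
The first inequality holds by the choice of $\gamma$, and the second by the choice of $\xi$.

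**Step 3. Follow the flow.** Let $\Phi_\tau$ be the flow of $\xi$. Since $\xi(x)\in H_x$, we have $|\Phi_\tau(x)|=|x|+\tau$. Closed spherical shells in $D^\circ\setminus\{0\}$ are compact, so $\Phi_\tau(x)$ is defined whenever $0<|x|+\tau<1$.

Put $h(x)=x$ for $|x|\le a$, and
$$h(r\theta)=\Phi_{r-a}(a\theta)\qquad\text{for } a\le r<1,\ \theta\in\partial D.$$
Then $h$ is a homeomorphism of $D^\circ$: on $|y|\ge a$ its inverse is $y\mapsto\frac{|y|}{a}\,\Phi_{a-|y|}(y)$.

For $r\geq a$, the curve $r\mapsto f(h(r\theta))$ has speed $\sigma(h(r\theta))$, and $|h(r\theta)|=r$. So (2) gives
$$\big|f(h(r_2\theta))-f(h(r_1\theta))\big|\le\int_{r_1}^{1}|(f\circ\gamma)'(r)|\,dr\qquad(a\le r_1\le r_2<1).$$
The right side does not depend on $\theta$, and by (1) it tends to $0$ as $r_1\to1$. Thus $f(h(r\theta))$ converges as $r\to1$, uniformly in $\theta$. The limit extends $f\circ h$ continuously to $D$. $\qquad\blacksquare$

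## 3. Proof of the Theorem

Let $C=C_{v,w}$ be a cell, of dimension $d=\ell(w)-\ell(v)$. We construct a characteristic map for $C$. We may assume $d\ge1$.

**Step 1. The map.** Choose a representation $\mathbb R^n$ of $G$ with a highest weight vector $\eta$ whose line has stabilizer $P$. The map
$$gP\longmapsto \frac{(g\eta)(g\eta)^{\mathsf T}}{|g\eta|^2}$$
is continuous and injective, so it identifies $G/P$ with a compact subset of $\mathbb R^{n\times n}$.

The vector $g(t)\eta$ is polynomial in $t$ and never zero. By (A) and (B), the map $t\mapsto g(t)P$ is therefore a homeomorphism $\mathbb R_{>0}^d\to C$ given by rational functions with nonvanishing denominators. Precompose it with the semialgebraic diffeomorphism $D^\circ\to\mathbb R^d_{>0}$ defined by
$$z=\frac{x}{\sqrt{1-|x|^2}},\qquad t_k=z_k+\sqrt{1+z_k^2}.$$
The result is a bounded smooth semialgebraic map $f$ that is a homeomorphism from $D^\circ$ onto $C$.

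By the Extension Lemma, some $f\circ h$ extends to a continuous map
$$\chi:D\to\overline C\subseteq X.$$
Its restriction $\chi^\circ=f\circ h:D^\circ\to C$ is a homeomorphism.

**Step 2. The sphere $\partial D$ maps into $\overline C\setminus C$.** Suppose that $\theta\in\partial D$ and $\chi(\theta)\in C$. As $r\to1$, the points $r\theta=(\chi^\circ)^{-1}(\chi(r\theta))$ converge to $(\chi^\circ)^{-1}(\chi(\theta))\in D^\circ$. This is impossible, since they converge to $\theta$.

**Step 3. The set $\overline C\setminus C$ lies in cells of dimension less than $d$.** This follows from Rietsch's closure relations [R06, Theorem 6.1], which [RW08] quotes at this point. We need only their easy part, which we prove directly.

Let $q\in\overline C\setminus C$. By compactness, $q=\pi(p)$ for some $p\in\overline{R^{>0}_{v,w}}\subseteq(G/B^+)_{\ge0}$. Since $q\notin C$, we have $p\notin R_{v,w}$. By the closure relations for Bruhat cells, $p\in R_{v',w'}$ with $v\le v'\le w'\le w$ and $(v',w')\ne(v,w)$. In particular,
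$$\ell(w')-\ell(v')<d. \tag{3}$$

If $w'\notin W^J$, choose $j\in J$ with $w's_j<w'$. Write $p=b\dot w'B^+$ with $b\in B^+$ and $\dot w'$ a representative of $w'$. Replace $p$ by $b\dot w'\dot s_jB^+$, which also projects to $q$. Since
$$B^-v'B^+\dot s_j\subseteq B^-v'B^+\cup B^-v's_jB^+,$$
the new point lies in $R_{v',w's_j}$ or in $R_{v's_j,w's_j}$. Thus $\ell(w')$ drops by one and $\ell(v')$ drops by at most one, so (3) still holds for the new pair.

After finitely many such replacements we have $w'\in W^J$. Then $q\in X\cap\pi(R_{v',w'})=C_{v',w'}$, and this cell has dimension less than $d$ by (3).

Hence $\chi$ is a characteristic map for $C$. There are finitely many cells, so $X$ is a CW complex. $\qquad\blacksquare$

## 4. Remarks

1. **A general criterion.** The Extension Lemma and Step 2 of Section 3 prove the following. Let a compact subset of $\mathbb R^N$ be partitioned into finitely many cells, each the homeomorphic image of an open ball under a smooth semialgebraic map. If $\overline C\setminus C$ lies in cells of smaller dimension for every cell $C$, then the partition is a CW decomposition.

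2. **Euler characteristics.** The corollary in [RW08] follows as it does there. The closure of a cell is a union of cells [R06], hence a subcomplex. The alternating count of its cells is $1$ by [W], so its Euler characteristic is $1$.

3. **Scope.** We do not reprove the regularity theorem of [GKL, BH]. Our characteristic maps come from a flow, so they are less explicit than the toric maps of [RW08]. The cells and the topology are the same.
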